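\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\demo}{ {\it Proof. }}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}

\title{\Large On acylindrical hyperbolicity of outer automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finitely generated group which is a free product of at least three nontrivial groups. Then $\Out(G)$ is
acylindrically hyperbolic. This answers a question of Genevois and Horbez.

More generally, let $G=A_1*\cdots *A_k*F_N$ with the $A_i$ countable and nontrivial, $k\geqslant 1$ and
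$k+N\geqslant 3$. The group of outer automorphisms permuting the conjugacy classes of the $A_i$ is acylindrically
hyperbolic if and only if every $\Aut(A_i)$ is countable. In that case, a product of two partial conjugations is a WPD
element for the action on the relative free splitting graph.

As corollaries, we obtain acylindrical hyperbolicity for the stabilizer in $\Out(F_n)$ of a free factor of corank at
least two, and for the mapping class group of a closed orientable 3-manifold with at least three prime summands.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group acting on a connected Gromov hyperbolic graph. An element $\varphi\in\Gamma$ is
\emph{loxodromic} if $d(p,\varphi^np)$ grows linearly in $n$, for a vertex $p$. It is \emph{WPD} if, for every vertex
$p$ and every $R>0$, there is an $n$ such that only finitely many elements of $\Gamma$ move both $p$ and $\varphi^np$ by
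at most $R$. The group $\Gamma$ is \emph{acylindrically hyperbolic} if it is not virtually cyclic and has an action of
this kind with a loxodromic WPD element; see~\cite[Theorem~1.2]{Os} for the equivalence with the other usual definitions.
Such groups are SQ-universal and have nontrivial free normal subgroups (see~\cite{DGO}), and their second bounded cohomology has
infinite dimension (see~\cite{BFu}).

There are free products whose outer automorphism group is not acylindrically hyperbolic. For instance,
$\Out(\Z^2*\Z^2)$ is virtually ${\rm GL}_2(\Z)\times {\rm GL}_2(\Z)$.

In the positive direction, M.~Bestvina and M.~Feighn~\cite{BF} proved that $\Out(F_N)$ is acylindrically hyperbolic for
$N\geqslant 2$. For the full automorphism group, the property is known for non-elementary one-ended hyperbolic groups
(see~\cite{Ge}), for many graph products (see~\cite{EH}), and, by a theorem of A.~Genevois and C.~Horbez~\cite{GH}, for
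all finitely generated groups with infinitely many ends. The introduction of~\cite{GH} leaves open whether $\Out(G)$ is
acylindrically hyperbolic when $G$ is finitely generated and splits as a free product with at least three factors. As
far as we know, this question has not been answered since. We answer it affirmatively.

\begin{thm}\label{out}
Let $G$ be a finitely generated group which is a free product of at least three nontrivial groups. Then $\Out(G)$ is
acylindrically hyperbolic.
\end{thm}

To state the main result, let
 \begin{equation}\label{dec}
G=A_1*\cdots *A_k*\langle t_1\rangle *\cdots *\langle t_N\rangle,
 \end{equation}
where the $A_i$ are nontrivial countable groups, possibly freely decomposable, and the $t_j$ have infinite order. Let
$\F$ be the set of conjugacy classes of the subgroups $A_i$, and let $\Aut(G,\F)$ and $\Out(G,\F)$ be the groups of
automorphisms and outer automorphisms permuting $\F$. Split the $k+N$ factors in~(\ref{dec}) into two nonempty families,
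generating subgroups $H$ and $Q$. A \emph{partial conjugation} is an automorphism which is the identity on such an $H$
and conjugates $Q$ by an element of $H$. The group $\Out(G,\F)$ acts on a hyperbolic graph $\FS(G,\F)$, the relative free
splitting graph (see Section~2).

\begin{thm}\label{main}
Let $G$ be as in {\rm (\ref{dec})}, with $k\geqslant 1$ and $k+N\geqslant 3$, and suppose that every $\Aut(A_i)$ is
countable. Then there exist two partial conjugations $\sigma$ and $\rho$ such that $\sigma\rho$ is a loxodromic WPD
element for the action of $\Out(G,\F)$ on $\FS(G,\F)$. Every subgroup of $\Out(G,\F)$ containing the classes of $\sigma$
and $\rho$ is acylindrically hyperbolic.
\end{thm}

The hypothesis on $\Aut(A_i)$ holds when $A_i$ is finitely generated. It is also necessary (see
Theorem~\ref{converse}). A particular case of Theorem~\ref{main} concerns free groups.

\begin{cor}\label{freefactor}
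Let $A$ be a nontrivial free factor of $F_n$, of rank at most $n-2$. Then the stabilizer of the conjugacy class of $A$
in $\Out(F_n)$ is acylindrically hyperbolic.
\end{cor}

Hyperbolic graphs for $\Out(G,\F)$ were constructed by M.~Handel and L.~Mosher~\cite{HM} and by Horbez~\cite{Ho}, and
V.~Guirardel and Horbez~\cite{GuH} studied the boundary and the loxodromic elements of the relative free factor graph.
What is needed beyond these works is the WPD condition. For free groups, it is deduced in~\cite{BF} from the properness
of the action on Outer space. When some $A_i$ is infinite, the analogous space is not locally finite and the action is
not proper.

We replace properness by the idea of O.~Bogopolski and E.~Ventura~\cite{BV}. They showed that, in a torsion-free
hyperbolic group, the conjugacy classes of finitely many words in a tuple determine the tuple up to a uniform conjugator,
so an endomorphism preserving finitely many suitable conjugacy classes is inner. (Related results appear in~\cite{Ne} for
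free products, and in~\cite{MO} for relatively hyperbolic groups.) We prove a version of this for actions on trees, and
pack high powers of all the test words into two elements $x$ and $y$. The automorphisms $\sigma$ and $\rho$ conjugate by
powers of $x$ and $y$. We then show that an outer automorphism which almost fixes two distant points on an orbit of
$\sigma\rho$ has only finitely many possible effects on three specific conjugacy classes. By the uniform conjugator
principle, this leaves only finitely many outer automorphisms.

Some other ingredients also have precedents. Products of large twists go back to W.~Thurston~\cite{Th}, and were used in
$\Out(F_N)$ by M.~Clay and A.~Pettet~\cite{CP}. Lemma~\ref{bcc} is D.~Cooper's bounded cancelation~\cite{Co}, in the
quantitative form of~\cite{BFH}. Lemma~\ref{transfer} is close to the persistence of long intersections in~\cite{GH}.
Projecting to an axis by minimizing a length, as we do in Section~5, follows Y.~Algom-Kfir~\cite{AK}. Apart from standard
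facts on trees, the only result quoted in the proof of Theorem~\ref{main} is the hyperbolicity of $\FS(G,\F)$.

The paper is organized as follows. Section~2 contains the facts we need about free splittings, overlaps of axes and
cancelation. Section~3 deals with uniform conjugators. In Section~4 we construct $x$, $y$, $\sigma$ and $\rho$, and in
Section~5 we prove Theorems~\ref{main} and~\ref{out}. Section~6 gives the converse of Theorem~\ref{main}, the case of two
factors, and an application to 3-manifolds.

\section{Preliminaries on trees}

Until the proof of Theorem~\ref{main} is complete, $G$ and $\F$ are as in its statement, and $m=k+N$. The conjugacy class
of $g\in G$ is denoted $[g]$. An element is \emph{peripheral} if it is conjugate into some $A_i$.

\subsection{Free splittings}

A \emph{free splitting} is a simplicial tree $U$, not a point, with a minimal action of $G$ having finitely many orbits
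of edges, such that every $A_i$ fixes a vertex and the setwise stabilizer of every edge is trivial. We require vertices
of valence two to have nontrivial stabilizer, and we give length 1 to each edge. We say that $\widehat U$
\emph{collapses} to $U$ if $U$ is obtained by collapsing to a point each component of a $G$-invariant subforest of
$\widehat U$.

The vertices of the graph $\FS(G,\F)$ are the free splittings, up to equivariant isomorphism. Two of them are adjacent if
one collapses to the other. For $\psi\in\Aut(G,\F)$, let $\psi U$ be the tree $U$ with $g$ acting as $\psi^{-1}(g)$. This
defines an action of $\Out(G,\F)$ on $\FS(G,\F)$. We use the same letter for an automorphism and for its outer class.

\begin{thm}\label{hyp} (see~\cite{HM}, and~\cite{Ho} for the quasi-isometric graph of one-edge splittings).
The graph $\FS(G,\F)$ is connected and Gromov hyperbolic. \qed
\end{thm}

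\subsection{Norms, axes and wrapping}

Let $U$ be a free splitting and $1\neq g\in G$. Either $g$ is \emph{elliptic}, and fixes exactly one vertex, or it is
\emph{hyperbolic}, and translates along a line, its axis. We write $\A_U(g)$ for the fixed vertex or the axis, and
$\|g\|_U$ for the translation length, which we call the \emph{norm}. Thus $\|\psi(g)\|_{\psi U}=\|g\|_U$. The following
facts are standard (see~\cite{Se}), and hold for every action on a tree with trivial edge stabilizers.
\begin{itemize}
\item[(T1)] For every vertex $p$, we have $d(p,gp)=\|g\|_U+2d(p,\A_U(g))$.
\item[(T2)] An element is determined by the image of one edge, and an element fixing two vertices is trivial. An element
commuting with a nontrivial elliptic $g$ fixes the vertex $\A_U(g)$.
\item[(T3)] The centralizer of a hyperbolic element is infinite cyclic, and consists of the elements acting on its axis
by translations. Commuting hyperbolic elements have the same axis.
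\item[(T4)] Let $e,e'$ be nontrivial elliptic elements fixing vertices $p\neq p'$, respectively. Then $ee'$ is hyperbolic
of norm $2d(p,p')$, and its axis passes through $e'^{-1}p$, $p'$, $p$, in this order along the direction of translation.
\end{itemize}

\begin{lem}\label{overlap}
Let $g,z$ be hyperbolic in a free splitting $U$. If their axes share at least $\|g\|_U+\|z\|_U+1$ edges, then $g$ and $z$
commute.
\end{lem}

\demo Inverting $z$ if necessary, both translate in the same direction along a common segment with that many edges. If
$\epsilon$ is its first edge, then $gz\epsilon$ and $zg\epsilon$ are both its last edge. Apply (T2). \qed

\begin{defn} {\rm
We say that $g$ \emph{wraps} $z$ in $U$ if both are hyperbolic in $U$ and there exist a conjugate $g'$ of $g$ and an edge
$\epsilon$ of $\A_U(z)$ such that $\epsilon$ and $z^2\epsilon$ lie in $\A_U(g')$.
}\end{defn}

Equivalently, $\A_U(g')$ and $\A_U(z)$ share at least $2\|z\|_U+1$ edges. The condition depends only on $[g]$ and $[z]$,
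and $g$ wraps $z$ in $U$ if and only if $\psi(g)$ wraps $\psi(z)$ in $\psi U$.

\begin{lem}\label{wrap}
Let $U$ be a free splitting and $g,z\in G$.
\begin{itemize}
\item[(i)] If $g$ wraps $z$ in $U$, then either $\|g\|_U>\|z\|_U$, or $z$ commutes with a conjugate of $g$.
\item[(ii)] Only finitely many classes $[\psi(z)]$, with $\psi\in\Aut(G)$, are wrapped by $g$ in $U$.
\item[(iii)] If $g$ wraps $z$ in $U$, and $\widehat U$ collapses to $U$, then $g$ wraps $z$ in $\widehat U$.
\end{itemize}
\end{lem}

\demo Part (i) follows from Lemma~\ref{overlap}.

For (ii), take a representative $z'$ of such a class for which $\A_U(g)$ contains edges $\epsilon$ and $z'^2\epsilon$ of
$\A_U(z')$. Conjugating by a power of $g$, we may assume that $\epsilon$ lies in a fixed segment of $\A_U(g)$ of length
$\|g\|_U$. Suppose $z'$ commutes with $g$. By (T3), $g$ and $z'$ have the same infinite cyclic centralizer. The index of
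$\langle z'\rangle$ in it equals the index of $\langle z\rangle$ in the centralizer of $z$, so there are at most two
possibilities for $z'$. If $z'$ does not commute with $g$, then $\|z'\|_U<\|g\|_U$ by Lemma~\ref{overlap}. Since
$z'\epsilon$ lies in $\A_U(g)$, there are finitely many possibilities for the pair $(\epsilon,z'\epsilon)$, and so for
$z'$.

For (iii), the edges of $U$ correspond equivariantly to the non-collapsed edges of $\widehat U$. An element which is
hyperbolic in $U$ is hyperbolic in $\widehat U$, and the collapse maps its axis onto its axis. Hence an edge of $U$ lies
on the axis if and only if the corresponding edge of $\widehat U$ does. \qed

\subsection{Bounded cancelation}

Denote the factors in~(\ref{dec}) by $G_1,\ldots ,G_m$, in that order, and put
 $$
B=G_1=A_1,\qquad P=G_2*\cdots *G_{m-1},\qquad Q=G_m,\qquad H=B*P,\qquad K=B*Q.
 $$
So $B$, $P$ and $Q$ are nontrivial, and $G=H*Q=K*P$. Fix $1\neq b\in B$. For $2\leqslant i\leqslant m$, fix
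$1\neq s_i\in G_i$, with $s_{k+j}=t_j$.

Consider the graph of groups with trivial edge groups which has a central vertex with group $B$, an edge from it to a
vertex with group $A_i$ for each $2\leqslant i\leqslant k$, and a loop at it for each $t_j$. Let $T$ be its Bass--Serre
tree, and $v$ the vertex fixed by $B$. The elements fixing a vertex of $T$ are exactly the peripheral ones. There is one
orbit of edges for each of $G_2,\ldots ,G_m$, and we speak of $P$-edges and $Q$-edges accordingly. The normal form
theorem gives the following.
\begin{itemize}
\item[(T5)] Let $g=g_1\cdots g_r$, $r\geqslant 2$, where each $g_i$ is a nontrivial element of one of $G_1,\ldots ,G_m$,
and cyclically consecutive $g_i$ lie in different factors. Then $g$ is hyperbolic in $T$, the vertices
$v,\, g_1v,\, g_1g_2v,\ldots ,\, gv$ lie in this order on $\A_T(g)$, and $\|g\|_T=\sum_i d(v,g_iv)$.
\end{itemize}

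For a free splitting $U$, let $v_U$ be the unique vertex fixed by $B$, and define
 $$
D(U)=\sum_{i=2}^m d(v_U,s_iv_U).
 $$
If $s_i$ fixes $v_U$ then so does $G_i$. Since $G$ fixes no vertex, $D(U)\geqslant 1$. Let $f\colon T\to U$ be the
equivariant map sending the vertex fixed by $A_i$ to the vertex fixed by $A_i$, for every $i$, and sending edges linearly
to geodesics.

\begin{lem}\label{bcc}
Let $U$ be a free splitting, and let $p,p',r$ be vertices of $T$.
\begin{itemize}
\item[(i)] If $r\in[p,p']$, then $d\bigl(f(r),[f(p),f(p')]\bigr)\leqslant D(U)$.
\item[(ii)] If $g$ is hyperbolic in $T$ and $r\in\A_T(g)$, then $d\bigl(f(r),\A_U(g)\bigr)\leqslant D(U)$.
\end{itemize}
\end{lem}

\demo (i) An edge in the orbit associated with $G_i$ has an image of length at most $d(v_U,s_iv_U)$. Collapse the edges
with degenerate image; this sends geodesics onto geodesics. Subdivide the remaining ones, so that edges map to edges. We
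get a tree with at most $D(U)$ orbits of edges.

If the map to $U$ is not injective, two distinct edges $\epsilon_1,\epsilon_2$ with a common origin have the same image.
They lie in different orbits, since edge stabilizers in $U$ are trivial. Folding $g\epsilon_1$ with $g\epsilon_2$, for all
$g\in G$, gives a tree with one orbit of edges less, which still maps to $U$. So we reach an injective map after at most
$D(U)$ folds.

Under one fold, the image of a geodesic stays within distance 1 of the geodesic joining its endpoints. Indeed, otherwise
the image would cross some edge twice, with other edges in between. But two edges with the same image have a common
vertex, so they are consecutive in any geodesic containing both. Since folds do not increase distances, these errors add
up to at most $D(U)$.

(ii) Put $q=f(r)$. The point of $[g^{-1}q,gq]$ nearest to $q$ lies in $\A_U(g)$. This is clear if $g$ is hyperbolic in
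$U$, or fixes $q$. Otherwise, the segments from the fixed vertex of $g$ to $g^{-1}q$, $q$ and $gq$ start with three
different edges, because $g$ has infinite order. Now apply (i) to $r\in[g^{-1}r,gr]$. \qed

\begin{defn} {\rm
We say that $g$ \emph{contains $w^n$} if $g$ is hyperbolic in $T$ and, for some conjugate $g'$ of $g$ and some vertex $p$,
both $p$ and $w^np$ lie on $\A_T(g')$.
}\end{defn}

\begin{lem}\label{transfer}
Let $U$ be a free splitting, and suppose that $g$ contains $w^n$. If $(n-3)\|w\|_U\geqslant 2D(U)$, then $g$ wraps $w$ in
$U$.
\end{lem}

\demo Since $D(U)\geqslant 1$, the element $w$ is hyperbolic in $U$. Take $g'$ and $p$ as in the definition, and put
$q=f(p)$. By Lemma~\ref{bcc}(ii), both $q$ and $w^nq$ are within $D(U)$ of the subtree $\A_U(g')$. Hence this subtree
contains all the points of $[q,w^nq]$ at distance at least $D(U)$ from both ends. The segment $[q,w^nq]$ contains
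$n\|w\|_U$ edges of $\A_U(w)$. So $\A_U(g')$ contains at least $n\|w\|_U-2D(U)\geqslant 3\|w\|_U$ of them. In particular
$g'$ is hyperbolic in $U$, and the result follows. \qed

\section{Uniform conjugators}

We begin with an equation of the type studied in~\cite{BV}, which prescribes the product of two elements.

\begin{lem}\label{product}
Let $w$ be hyperbolic in $T$. Up to conjugation by $\langle w\rangle$, there are only finitely many pairs $(e,e')$ of
peripheral elements with $ee'=w$.
\end{lem}

\demo Since $w$ is hyperbolic, $e$ and $e'$ are nontrivial and fix different vertices. By (T4), the vertex $p'$ fixed by
$e'$ lies on $\A_T(w)$, and $e'^{-1}$ sends the edge of $\A_T(w)$ following $p'$ to the one preceding it. So $p'$
determines $e'$, and hence $e$. Up to $\langle w\rangle$, there are $\|w\|_T$ choices for $p'$. \qed

\begin{lem}\label{uniform}
Let $e_0,\ldots ,e_r$, $r\geqslant 1$, be nontrivial peripheral elements fixing pairwise different vertices of $T$. Let
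$e_0^*,\ldots ,e_r^*\in G$ be such that the pair $(e_i^*,e_j^*)$ is conjugate to the pair $(e_i,e_j)$, for all $i\neq j$.
Then there exists $g\in G$ with $e_i^*=ge_ig^{-1}$ for every $i$.
\end{lem}

\demo Let $p_i$ and $p_i^*$ be the vertices fixed by $e_i$ and $e_i^*$. Then $d(p_i^*,p_j^*)=d(p_i,p_j)$. Renumbering,
assume that $p_0$ is a leaf of the finite tree spanned by the $p_i$, so all the segments $[p_0,p_i]$, $i\geqslant 1$, start
with the same edge $\epsilon$. Conjugating the second tuple, assume that $e_0^*=e_0$ and $e_1^*=e_1$.

Let $i\geqslant 2$. We have $d(p_1,p_i)<d(p_1,p_0)+d(p_0,p_i)$, and so the same inequality holds with $p_i^*$ in place of
$p_i$. Therefore $[p_0,p_i^*]$ starts with $\epsilon$ too. An element conjugating $(e_0,e_i)$ to $(e_0,e_i^*)$ sends
$[p_0,p_i]$ to $[p_0,p_i^*]$. It fixes $\epsilon$, so it is trivial, and $e_i^*=e_i$. \qed

Let $L$ be one of the subgroups $H,K$, and write $L=B*L'$, where $L'$ is $P$ or $Q$, respectively. An element of $L$ is
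\emph{alternating} if it has the form $b_1l_1\cdots b_rl_r$, with $r\geqslant 1$, $1\neq b_i\in B$ and $1\neq l_i\in L'$.
By (T5), alternating elements are hyperbolic in $T$, their axes pass through $v$, and the norm $\|\cdot\|_T$ is additive
on products of alternating elements of $L$. We say that an outer automorphism is \emph{inner on $L$} if it has a
representative which is the identity on $L$.

\begin{prop}\label{test}
For $L\in\{H,K\}$, there exists a finite set $\Omega_L$ of alternating elements of $L$ such that:
\begin{itemize}
\item[(i)] $bs_ibs_i^{-1}\in\Omega_L$, for every $i\geqslant 2$ with $G_i\leqslant L$;
\item[(ii)] the group of elements of $\Out(G,\F)$ fixing $[w]$ for all $w\in\Omega_L$ has a finite index subgroup whose
elements are inner on $L$.
\end{itemize}
\end{prop}

\demo The group $\Aut(A_i)$ is a countable closed subgroup of the symmetric group on $A_i$, so it is discrete by Baire's
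theorem. That is, some finite set $S_i\subseteq A_i$ is fixed pointwise by no nontrivial automorphism of $A_i$. (If $A_i$
is finitely generated, just take a generating set.) We may assume that $S_i$ contains a nontrivial element.

Let $S\subseteq L$ consist of $1$, the sets $S_i$ with $A_i\leqslant L$, and the $t_j$ lying in $L$. If
$\psi\in\Aut(G,\F)$ fixes $S$ pointwise, then it is the identity on $L$. Indeed, for $A_i\leqslant L$ the subgroup
$\psi(A_i)$ is conjugate to some $A_j$ and meets $A_i$ nontrivially, so it equals $A_i$.

The orbit $Lv$ is infinite, and each nontrivial element fixes at most one vertex. So we can choose $g_1,g_2\in L$ such
that the vertices $sg_iv$, for $s\in S$ and $i=1,2$, are pairwise different. Let $E$ be the set of elements
 $$
e_{s,i}=(sg_i)\,b\,(sg_i)^{-1},\qquad s\in S,\quad i=1,2.
 $$
If $\psi\in\Aut(G,\F)$ fixes $E$ pointwise, then $\psi(s)e_{1,i}\psi(s)^{-1}=se_{1,i}s^{-1}$ for all $s$ and $i$. Hence
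$s^{-1}\psi(s)$ commutes with $e_{1,1}$ and $e_{1,2}$, and is trivial by (T2). So $\psi$ is the identity on $L$.

Different elements $e,e'\in E$ also fix different vertices in the Bass--Serre tree of $B*L'$. By (T4), $ee'$ is
hyperbolic in that tree, so it is conjugate in $L$ to an alternating element. Let $\Omega_L$ consist of one such conjugate
for each pair $e\neq e'$, together with the elements in (i).

Let $\Sigma$ be the group in (ii). By Lemma~\ref{product}, the conjugacy class of each pair $(e,e')$, $e\neq e'$, has a
finite orbit under $\Sigma$. So a finite index subgroup of $\Sigma$ fixes all these classes of pairs. By
Lemma~\ref{uniform}, each element of this subgroup has a representative fixing $E$ pointwise. \qed

\section{Two test elements and their partial conjugations}

Let $c$ be the larger of the numbers $\sum_{w\in\Omega_H}\|w\|_T$ and $\sum_{w\in\Omega_K}\|w\|_T$, and put $M=2cm+3$.
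Note that $c\geqslant 2$, so $M\geqslant 3m$. Define, with the factors in any order,
 $$
x=\prod_{w\in\Omega_H}w^M\in H,\qquad\qquad y=\prod_{w\in\Omega_K}w^M\in K.
 $$
Both are alternating, and $\|x\|_T,\|y\|_T\leqslant cM$. The axis $\A_T(x)$ consists of $P$-edges, and $\A_T(y)$ consists
of $Q$-edges. In particular, no conjugate of $y$ commutes with $x$, the element $y$ does not contain $x^5$, and $x$ does
not contain $y^5$.

For $w\in\Omega_H$, some cyclic permutation $x'$ of the product $x$ begins with $w^M$. Then $v$, $w^Mv$, $x'v$ lie in
this order on $\A_T(x')$, and so $x$ contains $w^M$. The same holds for $y$ and $\Omega_K$.

\begin{lem}\label{control}
For every free splitting $U$, we have
 $$
D(U)\leqslant \frac{m}{M}\max\{\|x\|_U,\|y\|_U\}\leqslant \max\{\|x\|_U,\|y\|_U\}.
 $$
\end{lem}

\demo Write $D=D(U)$. Choose $i$ with $d(v_U,s_iv_U)\geqslant D/m$, and let $w=bs_ibs_i^{-1}$. By (T4),
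$\|w\|_U\geqslant 2D/m$. Suppose $w\in\Omega_H$; the case $w\in\Omega_K$ is the same with $y$ instead of $x$. Take $x'$ as
above. By (T1) and Lemma~\ref{bcc}(ii), and then by Lemma~\ref{bcc}(i),
 $$
\|x\|_U+2D\geqslant d(v_U,x'v_U)\geqslant d(v_U,w^Mv_U)-D\geqslant M\|w\|_U-D.
 $$
Hence $\|x\|_U\geqslant (2M/m-3)D\geqslant (M/m)D$. \qed

\begin{prop}\label{pair}
The group $\Sigma_0$ of elements of $\Out(G,\F)$ fixing $[x]$ and $[y]$ has a finite index subgroup whose elements are
inner on $H$ and inner on $K$.
\end{prop}

\demo Let $\psi\in\Sigma_0$ and $U=\psi T$. Then $\|x\|_U=\|x\|_T$ and $\|y\|_U=\|y\|_T$, so $D(U)\leqslant cm$ by
Lemma~\ref{control}. Let $w\in\Omega_H$. As $\psi^{-1}(w)$ is not peripheral, $\|w\|_U\geqslant 1$, and therefore
$(M-3)\|w\|_U\geqslant 2cm\geqslant 2D(U)$. By Lemma~\ref{transfer}, $x$ wraps $w$ in $U$. Since $\psi$ fixes $[x]$, this
means that $x$ wraps $\psi^{-1}(w)$ in $T$.

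By Lemma~\ref{wrap}(ii), the orbit of $[w]$ under $\Sigma_0$ is finite. The same argument, with $y$, applies to
$w\in\Omega_K$. So a finite index subgroup of $\Sigma_0$ fixes all these classes, and Proposition~\ref{test}(ii) gives the
result. \qed

Now define the partial conjugations $\sigma,\rho\in\Aut(G,\F)$ by
 $$
\begin{array}{lll}
\sigma|_H={\rm id}, & \sigma(g)=x^{12}gx^{-12} & \text{for } g\in Q,\\
\rho|_K={\rm id}, & \rho(g)=y^{12}gy^{-12} & \text{for } g\in P.
\end{array}
 $$
By (T2), $H$ and $K$ have trivial centralizers, since each contains two conjugates of $b$ fixing different vertices.
Hence $\sigma$ and $\rho$ have infinite order in $\Out(G)$.

\begin{prop}\label{triple}
The group $\Sigma$ of elements of $\Out(G,\F)$ fixing $[y]$, $[x]$ and $[\sigma(y)]$ is finite.
\end{prop}

\demo Since $\sigma(x)=x$, we have $\Sigma=\Sigma_0\cap\sigma\Sigma_0\sigma^{-1}$. By Proposition~\ref{pair}, a finite
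index subgroup of $\Sigma$ consists of elements which are inner on each of $H$, $K$ and $\sigma(K)$. Let us see that such
an element is trivial.

Choose a representative $\psi$ which is the identity on $H$. It acts on $K$ as $u\mapsto gug^{-1}$, and on $\sigma(K)$ as
$u\mapsto g'ug'^{-1}$, for some $g,g'\in G$. The element $b$ lies in all three subgroups, so $g$ and $g'$ commute with $b$.
Thus they fix $v$ and belong to $B$. Computing $\psi(x^{12}s_mx^{-12})$ in two ways, we get
 $$
x^{12}g\,s_m\,g^{-1}x^{-12}=g'x^{12}\,s_m\,x^{-12}g'^{-1}.
 $$
So $g^{-1}x^{-12}g'x^{12}\in H$ commutes with $s_m\in Q$. As $G=H*Q$, this forces $g=x^{-12}g'x^{12}$. Then $g$ fixes both
$v$ and $x^{-12}v$, and $g=1$. Hence $\psi$ is the identity on $H$ and on $K$, which generate $G$. \qed

\begin{lem}\label{twist}
\begin{itemize}
\item[(i)] If $[\sigma(g)]\neq[g]$, then $g$ or $\sigma^{-1}(g)$ contains $x^5$.
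\item[(ii)] Both $\sigma(y)$ and $\sigma^{-1}(y)$ contain $x^5$.
\end{itemize}
The same statements hold with $(\rho,y,x)$ in place of $(\sigma,x,y)$.
\end{lem}

\demo Let $g=h_1q_1\cdots h_rq_r$, with $r\geqslant 1$, $1\neq h_i\in H$ and $1\neq q_i\in Q$. Let $\eta=\pm1$ and
$n=12\eta$. Then
 \begin{equation}\label{image}
x^{-n}\sigma^{\eta}(g)x^{n}=(x^{-n}h_1x^n)q_1\cdots (x^{-n}h_rx^n)q_r.
 \end{equation}
We claim that, if $h=h_1$ does not commute with $x$, then $g$ or $\sigma^{\eta}(g)$ contains $x^5$.

By (T5) and~(\ref{image}), $\A_T(g)$ contains $[v,hv]$, and $\A_T(\sigma^\eta(g))$ contains $[x^nv,hx^nv]$. Let
$\ell=\A_T(x)$ and $a=\|x\|_T$, and recall that $v\in\ell$. It is enough to see that, for $u=v$ or for $u=x^nv$, the
segment $[u,hu]$ meets $\ell$ in length at least $5a$.

\emph{Case 1: $h\ell\neq\ell$.} By Lemma~\ref{overlap} applied to $x$ and $hxh^{-1}$, the projection $J$ of $h\ell$ to
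$\ell$ has length at most $2a$. Since $d(v,x^nv)=12a$, one of the two choices of $u$ is at distance at least $5a$ from
$J$. As $hu\in h\ell$, the segment $[u,hu]$ contains the part of $\ell$ between $u$ and $J$.

\emph{Case 2: $h\ell=\ell$.} By (T3), $h$ acts on $\ell$ as a reflection. One of the two choices of $u$ is at distance at
least $6a$ from its center, and then $[u,hu]\subseteq\ell$ has length at least $12a$.

This proves the claim. For (i), note that $g$ is not conjugate into $H$ or $Q$, so we may assume that it has the above
form. By~(\ref{image}), some $h_i$ does not commute with $x$, and after a cyclic permutation $i=1$. Apply the claim with
$\eta=-1$. For (ii), the element $y$ has the above form with $h_1\in B$, and $h_1$ does not commute with $x$, by (T2).
Since $y$ does not contain $x^5$, the claim applied with both signs gives the result.

The proof for $\rho$ is identical, using $G=K*P$. \qed

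\section{Proof of the main theorem}

Let $\varphi=\sigma\rho$, where $\rho$ is applied first. For $i\in\Z$, define
 $$
z_{2i}=\varphi^i(x),\qquad z_{2i-1}=\varphi^i(y),\qquad \sigma_{2i}=\varphi^i\sigma\varphi^{-i},\qquad
\sigma_{2i+1}=(\varphi^i\sigma)\rho(\varphi^i\sigma)^{-1}.
 $$
Using $\sigma(x)=x$ and $\rho(y)=y$, we see that
 \begin{equation}\label{local}
(z_{j-1},z_j,z_{j+1})=\left\{\begin{array}{ll} \varphi^i\bigl(y,\,x,\,\sigma(y)\bigr) & \text{if } j=2i,\\[2pt]
\varphi^i\sigma\bigl(x,\,y,\,\rho(x)\bigr) & \text{if } j=2i+1.\end{array}\right.
 \end{equation}
In particular, $z_j$ does not commute with any conjugate of $z_{j-1}$ or of $z_{j+1}$.

\begin{prop}\label{chain}
Let $j\in\Z$, and let $U,V$ be free splittings.
\begin{itemize}
\item[(i)] If $\|z_j\|_U\geqslant\|z_{j-1}\|_U$, then $z_{j+1}$ wraps $z_j$ in $U$.
\item[(ii)] If $\|z_j\|_V\geqslant\|z_{j+1}\|_V$, then $z_{j-1}$ wraps $z_j$ in $V$.
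\item[(iii)] If both inequalities hold and $[\sigma_j(g)]\neq[g]$, then $g$ wraps $z_j$ in $U$ or in $V$.
\end{itemize}
\end{prop}

\demo By~(\ref{local}) and the symmetry between $(\sigma,x,y)$ and $(\rho,y,x)$, we may assume $j=0$.

If $\|x\|_U\geqslant\|y\|_U$, then $\|x\|_U\geqslant D(U)$ by Lemma~\ref{control}. So, by Lemma~\ref{transfer}, every
element containing $x^5$ wraps $x$ in $U$.

If $\|x\|_V\geqslant\|\sigma(y)\|_V$, the previous paragraph applies to the tree $\sigma^{-1}V$. So $g$ wraps $x$ in $V$
whenever $\sigma^{-1}(g)$ contains $x^5$.

Now (i) and (ii) follow from Lemma~\ref{twist}(ii), and (iii) follows from Lemma~\ref{twist}(i). \qed

Fix a free splitting $U$. By Proposition~\ref{chain}(i) and Lemma~\ref{wrap}(i),
 \begin{equation}\label{convex}
\|z_j\|_U\geqslant\|z_{j-1}\|_U\quad\Longrightarrow\quad\|z_{j+1}\|_U>\|z_j\|_U.
 \end{equation}
Norms are nonnegative integers, so the sequence $(\|z_j\|_U)_{j\in\Z}$ is neither strictly decreasing nor strictly
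increasing on all of $\Z$. Together with~(\ref{convex}), this shows that there is a unique integer $\tau(U)$ such that
 \begin{equation}\label{tau}
\|z_j\|_U\geqslant\|z_{j-1}\|_U\quad\Longleftrightarrow\quad j>\tau(U).
 \end{equation}
It also shows that $\|z_j\|_U\to\infty$ as $j\to\infty$.

\begin{prop}\label{lox}
The function $\tau$ is 1-Lipschitz on the vertices of $\FS(G,\F)$, and $\tau(\varphi U)=\tau(U)+2$. In particular,
$\varphi$ is loxodromic.
\end{prop}

\demo The equality holds because $\|z_j\|_{\varphi U}=\|z_{j-2}\|_U$.

Suppose that $\widehat U$ collapses to $U$, and write $t=\tau(U)$. By~(\ref{tau}), we can apply
Proposition~\ref{chain}(i) with $j=t+1$ and Proposition~\ref{chain}(ii) with $j=t-1$. So, in $U$, the element $z_{t+2}$
wraps $z_{t+1}$, and $z_{t-2}$ wraps $z_{t-1}$. By Lemma~\ref{wrap}(iii), the same is true in $\widehat U$. Then
Lemma~\ref{wrap}(i) gives
 $$
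\|z_{t+2}\|_{\widehat U}>\|z_{t+1}\|_{\widehat U}\qquad\text{and}\qquad
\|z_{t-1}\|_{\widehat U}<\|z_{t-2}\|_{\widehat U}.
 $$
By~(\ref{tau}), $t-1\leqslant\tau(\widehat U)\leqslant t+1$. Consequently, $d(U,\varphi^nU)\geqslant 2|n|$ for all $n$.
\qed

\begin{prop}\label{wpd}
The element $\varphi$ is WPD for the action of $\Out(G,\F)$ on $\FS(G,\F)$.
\end{prop}

\demo Let $U$ be a free splitting and $R>0$. Choose $i$ with $2i-1>\tau(U)+R$. Then choose $n$ such that $V=\varphi^nU$
satisfies $\tau(V)-R>2i+1$. Let
 $$
\Psi=\{\psi\in\Out(G,\F)\mid d(U,\psi U)\leqslant R,\ d(V,\psi V)\leqslant R\},
 $$
and put $Z=\{y,x,\sigma(y)\}$.

Take $\psi\in\Psi$ and $j\in\{2i-1,2i,2i+1\}$. By Proposition~\ref{lox}, $\tau(\psi U)<j<\tau(\psi V)$. So~(\ref{tau})
gives
 $$
\|z_j\|_{\psi U}\geqslant\|z_{j-1}\|_{\psi U}\qquad\text{and}\qquad\|z_j\|_{\psi V}>\|z_{j+1}\|_{\psi V}.
 $$
The outer automorphism $\sigma_j$ has infinite order, so it does not belong to $\psi\Sigma\psi^{-1}$, which is finite by
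Proposition~\ref{triple}. That is, $\sigma_j$ moves the class $[\psi(g)]$ for some $g\in Z$. By
Proposition~\ref{chain}(iii), $\psi(g)$ wraps $z_j$ in $\psi U$ or in $\psi V$. Equivalently,
 $$
g\ \text{ wraps }\ \psi^{-1}(z_j)\ \text{ in } U \text{ or in } V.
 $$
The set $Z$ and the trees $U,V$ do not depend on $\psi$. By Lemma~\ref{wrap}(ii), the triple
 $$
\bigl([\psi^{-1}(z_{2i-1})],\ [\psi^{-1}(z_{2i})],\ [\psi^{-1}(z_{2i+1})]\bigr)
 $$
takes only finitely many values as $\psi$ runs over $\Psi$. If $\psi_1$ and $\psi_2$ give the same triple, then
$\psi_2\psi_1^{-1}$ fixes $[z_{2i-1}]$, $[z_{2i}]$ and $[z_{2i+1}]$. By~(\ref{local}), it belongs to the finite group
$\varphi^i\Sigma\varphi^{-i}$. Hence $\Psi$ is finite. \qed

\emph{Proof of Theorem~\ref{main}.} The first assertion is given by Theorem~\ref{hyp} and Propositions~\ref{lox}
and~\ref{wpd}. Let $\Gamma\leqslant\Out(G,\F)$ contain $\sigma$ and $\rho$. Then $\varphi$ is also a loxodromic WPD
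element for the action of $\Gamma$. Both $\sigma$ and $\varphi$ have infinite order. They have no common nontrivial power,
because $\sigma$ fixes $[x]$ while $\|\varphi^i(x)\|_T\to\infty$. So $\Gamma$ is not virtually cyclic, and it is
acylindrically hyperbolic. \qed

\emph{Proof of Theorem~\ref{out}.} Take for~(\ref{dec}) a Grushko decomposition of $G$, so the $A_i$ are finitely
generated, freely indecomposable and not infinite cyclic. The hypothesis gives $k+N\geqslant 3$, and the uniqueness of the
decomposition gives $\Out(G)=\Out(G,\F)$. If $k=0$, then $G$ is free and the result is in~\cite{BF}. Otherwise apply
Theorem~\ref{main}. \qed

Corollary~\ref{freefactor} is the case $k=1$, $A_1=A$, $N\geqslant 2$ of Theorem~\ref{main}.

\section{A converse and two applications}

Acylindrical hyperbolicity clearly passes to subgroups of finite index, and from a quotient by a finite normal subgroup to
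the whole group. We also need the following known fact.

\begin{prop}\label{normal} (see Lemma~7.1 in~\cite{Os}, and Lemma~6.5 and Corollary~6.6 in~\cite{DGO}).
Let $\Lambda$ be an infinite normal subgroup of an acylindrically hyperbolic group $\Gamma$. Then $\Lambda$ is not
virtually cyclic, and it contains an element whose centralizer in $\Gamma$ is virtually cyclic. In particular, two
infinite normal subgroups of $\Gamma$ cannot commute. \qed
\end{prop}

\begin{thm}\label{converse}
Let $G$ be as in {\rm (\ref{dec})}, with $k\geqslant 1$ and $k+N\geqslant 3$. Then $\Out(G,\F)$ is acylindrically
hyperbolic if and only if every $\Aut(A_i)$ is countable.
\end{thm}

\demo One implication is Theorem~\ref{main}. For the other one, suppose that $\Aut(A_1)$, say, is uncountable. Extend each
automorphism of $A_1$ by the identity on the other factors. This embeds $\Aut(A_1)$ in $\Out(G,\F)$, because the other
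factors generate a subgroup with trivial centralizer.

Let $\Lambda$ be the normal subgroup of $\Out(G,\F)$ formed by the elements which are inner on every $A_i$. It contains the
partial conjugations, so it is infinite. A representative $\psi$ of an element of $\Lambda$ acts on each $A_i$ as
conjugation by some $g_i\in G$. Let $Y\subseteq A_1$ be the finite set of $A_1$-syllables in the normal forms of the $g_i$
and the $\psi(t_j)$. Every automorphism of $A_1$ fixing $Y$ pointwise commutes with $\psi$. These automorphisms form a
subgroup of countable index in $\Aut(A_1)$. So every element of $\Lambda$ has an uncountable centralizer, and
Proposition~\ref{normal} shows that $\Out(G,\F)$ is not acylindrically hyperbolic. \qed

Adding the elementary case of two factors, we get a criterion for all finitely generated free products.

\begin{cor}
Let $G$ be a finitely generated group which is a nontrivial free product. Then $\Out(G)$ is acylindrically hyperbolic if
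and only if one of the following holds:
\begin{itemize}
\item[(i)] $G$ is a free product of at least three nontrivial groups;
\item[(ii)] $G$ is free of rank two;
\item[(iii)] $G=A*A'$, where $A$ and $A'$ are freely indecomposable and not infinite cyclic, $\Aut(A)$ is finite, and
$\Aut(A')$ is acylindrically hyperbolic.
\end{itemize}
\end{cor}

\demo By Theorem~\ref{out}, and since $\Out(F_2)={\rm GL}_2(\Z)$ is virtually a non-abelian free group, two cases remain.
We use the standard description of the automorphisms in each of them (see~\cite{Le}).

\emph{Case 1: $G=A*A'$, with both factors freely indecomposable and not infinite cyclic.} Then $\Aut(A)\times\Aut(A')$ has
index at most two in $\Out(G)$, and the index is two only if $A\simeq A'$. By Proposition~\ref{normal}, this product is
acylindrically hyperbolic exactly when one factor is finite and the other is acylindrically hyperbolic. When this happens
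$A\not\simeq A'$, so the product is all of $\Out(G)$.

\emph{Case 2: $G=A*\langle t\rangle$, with $A$ freely indecomposable and not infinite cyclic.} Every outer automorphism has
a representative preserving $A$ and sending $t$ to $at^{\pm1}a'$, with $a,a'\in A$. If $A$ is finite, then so is $\Out(G)$.
If $A$ is infinite, consider the automorphisms which are the identity on $A$ and have the form $t\mapsto at$, and those
which are the identity on $A$ and have the form $t\mapsto ta$. They give two commuting infinite subgroups, both normal in
the index two subgroup of $\Out(G)$ where the exponent of $t$ is $+1$. Apply Proposition~\ref{normal}. \qed

Finally, let $X$ be a closed connected orientable 3-manifold, and let ${\rm Mod}(X)$ be its group of orientation preserving
diffeomorphisms up to isotopy. The kernel of ${\rm Mod}(X)\to\Out(\pi_1X)$ is a finite group, generated by twists along
spheres (see~\cite{Mc} and~\cite[Proposition~2.1]{HW}).

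\begin{cor}
If $X$ has at least three prime summands different from $S^3$, then ${\rm Mod}(X)$ is acylindrically hyperbolic.
\end{cor}

\demo It suffices to prove this for the image of ${\rm Mod}(X)$ in $\Out(\pi_1X)$. The prime decomposition of $X$ gives a
decomposition~(\ref{dec}) of $\pi_1X$, with one $t_j$ for each summand $S^2\times S^1$, and with $k+N\geqslant 3$. If
$k=0$, the image is all of $\Out(F_N)$ by~\cite{La}, and~\cite{BF} applies. Otherwise, every partial conjugation is induced
by sliding a connected sum of some of the summands along a loop in the rest of $X$ (see~\cite{Mc}). So the image contains
$\sigma$ and $\rho$, and Theorem~\ref{main} applies. \qed

\begin{thebibliography}{99}

\bibitem{AK} Y.~Algom-Kfir, Strongly contracting geodesics in Outer Space, \emph{Geom. Topol.} 15 (2011), 2181--2233.

\bibitem{BF} M.~Bestvina, M.~Feighn, Hyperbolicity of the complex of free factors, \emph{Adv. Math.} 256 (2014), 104--155.

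\bibitem{BFH} M.~Bestvina, M.~Feighn, M.~Handel, Laminations, trees, and irreducible automorphisms of free groups,
\emph{Geom. Funct. Anal.} 7 (1997), 215--244.

\bibitem{BFu} M.~Bestvina, K.~Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6
(2002), 69--89.

\bibitem{BV} O.~Bogopolski, E.~Ventura, On uniform conjugators in torsion-free hyperbolic groups, arXiv preprint, March
2009.

\bibitem{CP} M.~Clay, A.~Pettet, Twisting out fully irreducible automorphisms, \emph{Geom. Funct. Anal.} 20 (2010),
657--689.

\bibitem{Co} D.~Cooper, Automorphisms of free groups have finitely generated fixed point sets, \emph{J. Algebra} 111
(1987), 453--456.

\bibitem{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting
on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017), no.~1156.

\bibitem{EH} A.~Escalier, C.~Horbez, Graph products and measure equivalence: classification, rigidity, and quantitative
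aspects, arXiv:2401.04635.

\bibitem{Ge} A.~Genevois, Negative curvature in automorphism groups of one-ended hyperbolic groups, \emph{J. Comb.
Algebra} 3 (2019), 305--329.

\bibitem{GH} A.~Genevois, C.~Horbez, Acylindrical hyperbolicity of automorphism groups of infinitely-ended groups,
\emph{J. Topol.} 14 (2021), 963--991; arXiv:2002.01388.

\bibitem{GuH} V.~Guirardel, C.~Horbez, Boundaries of relative factor graphs and subgroup classification for automorphisms
of free products, \emph{Geom. Topol.} 26 (2022), 71--126.

\bibitem{HM} M.~Handel, L.~Mosher, Relative free splitting and free factor complexes I: Hyperbolicity, arXiv:1407.3508.

\bibitem{HW} A.~Hatcher, N.~Wahl, Stabilization for mapping class groups of 3-manifolds, \emph{Duke Math. J.} 155 (2010),
205--269.

\bibitem{Ho} C.~Horbez, Hyperbolic graphs for free products, and the Gromov boundary of the graph of cyclic splittings,
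\emph{J. Topol.} 9 (2016), 401--450.

\bibitem{La} F.~Laudenbach, Sur les 2-sph\`eres d'une vari\'et\'e de dimension 3, \emph{Ann. of Math.} 97 (1973), 57--81.

\bibitem{Le} G.~Levitt, Automorphisms of hyperbolic groups and graphs of groups, \emph{Geom. Dedicata} 114 (2005), 49--70.

\bibitem{Mc} D.~McCullough, Topological and algebraic automorphisms of 3-manifolds, in \emph{Groups of self-equivalences
and related topics}, Lecture Notes in Math. 1425, Springer, 1990, 102--113.

\bibitem{MO} A.~Minasyan, D.~Osin, Normal automorphisms of relatively hyperbolic groups, \emph{Trans. Amer. Math. Soc.}
362 (2010), 6079--6103.

\bibitem{Ne} M.~V.~Neshchadim, Free products of groups have no outer normal automorphisms, \emph{Algebra and Logic} 35
(1996), 316--318.

\bibitem{Os} D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

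\bibitem{Th} W.~Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, \emph{Bull. Amer. Math. Soc.} 19
(1988), 417--431.

\end{thebibliography}

\end{document}
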